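\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newcommand{\ex}{\mathbf{E}\,}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}

\title{The giant component of the 3-core\\ of a random planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, with high probability, the 3-core of a random labelled planar graph on $n$ vertices has exactly one component of linear size. This settles the first of two conjectures of Noy and Ramos; the second, on the 4-core, remains open. The giant component has $(\kappa+o(1))n$ vertices for a constant $\kappa>0$. Deleting it from the graph leaves only pieces of order at most $n^{2/3}$, and the second largest component of the 3-core has order exactly $n^{2/3}$.
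\end{abstract}

\section{Introduction}

The purpose of this paper is to determine the component structure of the 3-core of a random planar graph. The \emph{$k$-core} of a graph is what remains after deleting vertices of degree less than $k$ for as long as there are any. In the Erd\H{o}s--R\'enyi model its size and connectivity are well understood \cite{luczak,psw}. For a random planar graph $G_n$, chosen uniformly among those with vertex set $\{1,\dots,n\}$, Noy and Ramos \cite{nr} gave a precise description of the 2-core and of the kernel. Their analysis rests on substitutions in generating functions. No such substitution is known for the 3-core, because deleting a vertex of degree two may start a cascade of arbitrary length. Relying on simulations, they conjectured that with high probability the 3-core has one component of linear size, and that the 4-core has none.

The 3-core as a whole is easily seen to be large. Indeed, $G_n$ has about $2.2133n$ edges \cite{gn}, and each deletion destroys at most two of them. This says nothing about connectivity, since a planar graph falls into small pieces once $o(n)$ suitable vertices are removed. It is also known that $G_n$ has a 3-connected component $T$ of linear size \cite{fp,gnr}. However, $T$ is only a minor of $G_n$. About $4.3\%$ of its edges are not edges of $G_n$, and any of them may start a cascade in $T$. The question is whether these cascades join up.

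We show that they do not, and so prove the first conjecture. Let $H_n$ be the largest component of the 3-core of $G_n$. Our main result (Theorem~\ref{th:main}) is that, for a constant $\kappa>0$,
$$
 \frac{|H_n|}{n}\to\kappa \qquad\hbox{in probability}.
$$
Moreover $H_n$ reaches every region of the graph: the components of $G_n-H_n$ have $O_p(n^{2/3})$ vertices. The exponent is best possible, as the second largest component of the 3-core has order $n^{2/3}$.

The proof is a Peierls argument. We look at the \emph{holes} that the cascades leave in $T$, and at the \emph{islands} that they border. Inside a hole there are at most two edges of $G_n$ per vertex, against about $2.33$ in $T$ as a whole. This allows us to tilt the weights inside the hole to a subcritical point of an exactly solvable model of maps. The islands cannot be tilted, and we treat them as a perturbation of that model. The tilt alone does not give a convergent sum. We also need that an island has no boundary vertex of degree two, and that the core cannot be extended into a hole. Both facts are exploited through injections.

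Cutting a decorated map along the boundaries of its clusters is a familiar device, see \cite{bbg} and the island decomposition for percolation in \cite{bcm}. There it leads to exact equations, whereas here we only have inequalities. We also use Tutte's substitutions \cite{tutte} and the mobiles of Bouttier, Di Francesco and Guitter \cite{bdg}. Every numerical value in the proofs comes from a closed formula and can be checked with a calculator. We do not prove the conjecture on the 4-core.

Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:maps} contains formulas for maps with simple boundaries. In Section~\ref{sec:ineq} we bound the weights of islands and holes, and in Section~\ref{sec:graphs} we deduce the main theorem. One coefficient estimate is left to the Appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and labelled. Maps are planar and rooted, and may have loops and multiple edges. The weight of a family is the sum of the weights of its members. We write $X_n=O_p(a_n)$ if $X_n/a_n$ is bounded in probability. The letter $C$ denotes constants that may change from line to line.

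Let $c_n$ be the number of connected planar graphs on $n$ vertices. By \cite{gn} there are $\rho,c>0$ such that
\begin{equation}\label{eq:gn}
 w_n:=c_n\rho^n/n!\sim c\,n^{-7/2}.
\end{equation}
A \emph{network} is a connected graph with two ordered unlabelled poles which, once the poles are made adjacent, is a single edge or a 2-connected planar graph. With the constant $t_0=0.62637166\ldots$ of \cite{bgw,gn}, put
$$
 x_0=\frac{(1+3t_0)(1-t_0)^3}{16t_0^3}\approx0.0381911,\qquad
 D_0=\frac{3t_0^2}{(1-t_0)(1+3t_0)}\approx1.0941746 .
$$
It is shown in those papers that vertex-rooted connected planar graphs, weighted by $\rho^k/k!$, have total weight $x_0$, and that networks, weighted by $x_0^k/k!$, have total weight $D_0$. Here $k$ is the number of labelled vertices. Adding the edge between the poles is a bijection from networks with non-adjacent poles to networks with adjacent poles other than the single edge. Hence networks with adjacent and non-adjacent poles have respective weights
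$$
 y_0=\frac{D_0+1}2\approx1.0470873,\qquad z_0=\frac{D_0-1}2\approx0.0470873 .
$$
We need the following known results.

\begin{theorem}\label{th:known}\
\begin{enumerate}[(a)]
\item \cite{br,bgw} With weight $x_0$ per vertex and $D_0$ per edge, the 3-connected maps with $m$ edges have total weight asymptotic to a positive constant times $m^{-5/2}$.
\item \cite{gnr} The largest 3-connected component of a random connected planar graph on $n$ vertices has $\alpha n+O_p(n^{2/3})$ edges, for a constant $\alpha>0$. The largest connected component of a random planar graph has $n-O_p(1)$ vertices.
\item \cite{stufler} For a fixed property of rooted balls of a fixed radius, the proportion of vertices of a random connected planar graph that satisfy it converges in probability to a constant.
\end{enumerate}
\end{theorem}

We also use the equations for mobiles, written for the dual map. They have non-negative coefficients, so that inequalities suffice for convergence.

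\begin{theorem}[\cite{bdg}]\label{th:bdg}
Give weight $f>0$ to every face of a map and weight $g_d\ge0$ to every vertex of degree $d$, and let $\Gamma(t)=\sum_{d\ge1}g_dt^{d-1}$. Let $S,U>0$ be such that $\Gamma$ converges at $S+2\sqrt U$. Put $t=S+2\sqrt U\cos\phi$, and let $\langle\cdot\rangle$ denote the average over $\phi\in[0,\pi]$. If
$$
 \langle\Gamma(t)\rangle\le S,\qquad f+\sqrt U\,\langle\Gamma(t)\cos\phi\rangle\le U,
$$
then the total weight of all maps is finite.
\end{theorem}

\section{Planar maps}\label{sec:maps}

Consider a map with one or more \emph{special} faces, bounded by pairwise disjoint cycles. These cycles form the \emph{boundary}, and the other vertices and edges are \emph{inner}. The map is \emph{reduced} if it is simple and 2-connected and, after deleting any two vertices, every remaining inner vertex is joined by a path to a remaining boundary vertex. A \emph{disc} is a reduced map whose only special face is the root face. Let
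$$
 Z(r)=Z(r;x,D)=\sum_{\rm discs}x^{v}D^{e}r^{\ell},
$$
where $v$, $e$ and $\ell\ge3$ count inner vertices, inner edges and boundary edges.

A \emph{plane network} is a non-separable map with at least two edges, with its root edge removed. An \emph{inflation} of a reduced map is obtained in three steps:
\begin{enumerate}
\item replace each inner edge by a plane network;
\item for each boundary edge, optionally add a plane network parallel to it, outside the special face;
\item insert a possibly empty map in each corner of each non-special face.
\end{enumerate}
An inflation determines the reduced map and all the choices. Indeed, the third step is undone by taking the block that contains the boundary. The vertices added in the first two steps are then the inner vertices that can be cut off from the boundary by two vertices.

\begin{lemma}\label{le:formulas}
Let $p,\sigma>0$ with $p\sigma\le1/4$. Put $N=1+2p+2\sigma$, $Q=1+p+\sigma$ and
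$$
 a=\frac{p(1+p)}{N^2},\quad f=\frac{\sigma(1+\sigma)}{N^2},\quad x=\frac af,\quad
 D=\frac{\sigma(1-p\sigma)}{1+p},\quad Y=\frac{\sigma(1+p-p\sigma)}{(1+p)^3}.
$$
For $0<\chi<\sqrt{pQ}$ put
$$
 \omega=\frac{\chi(1+p-\chi)}{Q-\chi},\qquad W=\frac\omega N,\qquad r=\frac{(1+p-p\sigma)\,\omega}{(1+p)^2}.
$$
\begin{enumerate}[(a)]
\item Give an inflation weight $a$ per inner vertex, $f$ per face (special or not) and $W$ per boundary edge. The inflations of a reduced map with $v$ inner vertices, $e$ inner edges and $\ell$ boundary edges have total weight $f^2x^vD^er^\ell$.
\item We have
\begin{equation}\label{eq:Z}
 Z(r;x,D)=\frac{\omega\left(\chi+\frac{pQ}\chi+\frac{p\sigma}{1+p}\right)-(1+Y)\omega^2-p(1+p)}{\sigma(1+\sigma)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_d$ be the weight of maps with root face of degree $d$, with weight $a$ per vertex and $f$ per non-root face, so that $V_0=a$. The series $V(\Lambda)=\sum V_d\Lambda^{-d-1}$ satisfies Tutte's equation
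$$
 \Lambda V(\Lambda)=a+V(\Lambda)^2+f\,\frac{V(1)-V(\Lambda)}{\Lambda-1}.
$$
Its classical solution \cite{tutte68,arques} converges in the stated range, and in our parameters it reads
$$
 V(\Lambda)=W\quad\hbox{for}\quad\Lambda=\frac{\sigma+\chi+pQ/\chi}{N}.
$$
Taking $\chi=p$ gives $V(1)=aM$, where $M=N/((1+p)(1+\sigma))$ is the weight of the maps that can be inserted in a corner.

A non-empty map is a non-separable map with a map in each corner. By Euler's formula, the non-separable map then carries weight $x$ per non-root vertex and $g=fM^2$ per edge. It is a loop, a single edge, or a root edge together with a plane network. So the weight $D'$ of plane networks satisfies $M=1+g+xg(1+D')$. This gives $D'=D$, and one checks that $g(1+D)=Y$ and $M(1+D)W=r$.

A map with $v$ inner vertices, $e$ inner edges and $\ell$ boundary edges has $2+e-v$ faces, and $2e+\ell$ corners in non-special faces. The third step of inflation therefore gives it weight $f^2x^vg^e(MW)^\ell$. The first two steps replace $g$ by $D$ and multiply $MW$ by $1+D$. This proves (a).

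For (b) we repeat the decomposition, keeping track of the root face. Each of its corners receives an extra factor $w=W/(aM)$. A non-separable map with root face of degree at least three arises from a unique disc by the first two steps of inflation. To see this, join a new vertex to the whole root face and take the 3-connected component containing it. Separating the degrees 0, 1 and 2, we get
$$
 \Lambda W/a=1+gw+xg(1+Y)w^2+Z(xYw)/x.
$$
Since $xYw=r$, this is (\ref{eq:Z}).
\end{proof}

We apply the lemma at two points. The \emph{critical point} is $p=(1-t_0)/(4t_0)$, $\sigma=t_0/(1-t_0)$, for which $(x,D)=(x_0,D_0)$. There $\chi=0.61$ gives
\begin{equation}\label{eq:crit}
 r=r_0\approx0.1010687,\qquad Z(r_0;x_0,D_0)\approx0.00224817 .
\end{equation}
The \emph{tilted point} is $p=7/20$, $\sigma=1/2$, for which
$$
 a=\frac7{108},\qquad f=\frac{25}{243},\qquad x=x_1:=\frac{63}{100},\qquad D=D_1:=\frac{11}{36}.
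$$
There $\chi=0.712$ gives
\begin{equation}\label{eq:tilt}
 W\approx0.147841,\qquad r=r_1\approx0.257353,\qquad Z(r_1;x_1,D_1)\approx0.038772 .
\end{equation}

\section{Inequalities for islands and holes}\label{sec:ineq}

A \emph{polyhedron} is a 3-connected map in which each edge is marked \emph{solid} or \emph{virtual}. It has weight $x_0$ per vertex, $y_0$ per solid edge and $z_0$ per virtual edge. Let $T$ be a polyhedron, and let $\K$ be the 3-core of the graph formed by its solid edges. Assume for now that $\K$ is not empty.

A \emph{hole} is a connected component $X$ of the complement of $\K$ in the sphere. The \emph{islands} of $X$ are the components of the complement of $X$. Thus an island consists of a component of $\K$ incident with $X$, together with everything in those of its faces that do not contain $X$. We view it as a marked map, rooted on the face that contains $X$. The degree of this face is the \emph{perimeter} of the island.

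Cut the sphere along the boundary walks of the islands, so that each walk becomes a cycle, and replace each island by a special face. The resulting map is the \emph{frame} of $X$. Its weight is the product of the weights of its inner vertices and inner edges. The polyhedron is recovered by gluing the islands into the frame, and weights multiply.

\begin{lemma}\label{le:frame}
A frame is a reduced map with the following properties.
\begin{enumerate}[(i)]
\item It has at most twice as many solid inner edges as inner vertices.
\item No solid inner edge joins two boundary vertices, and no inner vertex has three solid edges to boundary vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The frame is simple because $T$ is, and it is 2-connected because all its faces are bounded by cycles. Delete two of its vertices, and their images in $T$. Any remaining vertex in $X$ is still joined in $T$ to a vertex of $\K$. The part of this path up to its first vertex in $\K$ lifts to the frame. So the frame is reduced.

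Property (ii) holds because otherwise the edge or vertex could be added to $\K$. In particular every solid edge in $X$ has an end in $X$. Charge the edge to the first of its ends that is deleted when $\K$ is formed. Each vertex in $X$ is charged at most twice, which gives (i).
\end{proof}

\paragraph{Islands.}
Let $I_\ell$ be the total weight of all possible islands of perimeter $\ell$, and put
$$
 \lambda=0.31,\qquad \iota_\ell=I_\ell\lambda^{-\ell}.
$$

\begin{lemma}\label{le:islands}
We have $\sum_\ell\iota_\ell<7.7\cdot10^{-4}$.
\end{lemma}

\begin{proof}
The non-root faces of an island are faces of $T$, and $T$ is 3-connected. Hence every block of the island is a solid edge or a disc with solid boundary, and the blocks are attached to each other in the root face. All vertices on the root face have degree at least three.

Define a \emph{branch} at a vertex $v$ to be such a block, rooted at $v$, with a sequence of branches at each of its other boundary vertices, subject to two conditions. If the block is a disc, its non-root vertices of degree two carry non-empty sequences. If it is an edge, its other end carries a \emph{proper} sequence, meaning a non-empty sequence that is not a single branch starting with an edge. Every island is a root vertex carrying a proper sequence.

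Give weight $1/\lambda$ to each unit of perimeter, and omit the weight of $v$. Let $b$ and $c$ be the weights of branches starting with a disc and with an edge. Non-empty and proper sequences have weights
$$
 \xi=\frac{b+c}{1-b-c},\qquad \xi'=b+\frac{(b+c)^2}{1-b-c}.
$$
Then $\sum\iota_\ell\le x_0\xi'$ and
\begin{equation}\label{eq:c}
 c=x_0y_0\lambda^{-2}\xi' .
\end{equation}

To bound $b$, put a \emph{flag} of weight $\xi$ on each non-root boundary vertex of the first disc that carries a non-empty sequence. Then $x_0b$ is the weight of flagged discs in which every unflagged non-root vertex has degree at least three, with weight $u=x_0y_0/\lambda\approx0.128998$ per boundary edge.

Replace each boundary edge of such a disc by a \emph{chain}. A chain is a non-empty series of links, and a link is either a boundary edge, or an inner edge covered by a chain of at least two links. Give the new boundary edges weight $\bar u$ and the new inner edges weight $D_0$. The weight $L$ of links is the least solution of $L=\bar u+D_0L^2/(1-L)$, and chains have weight $L/(1-L)$. This equals $u$ if we take
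$$
 \bar u=\frac{u(1-D_0u)}{1+u}\approx0.0981317 ,
$$
since this expression is increasing on $[0,u]$.

The replacement produces a flagged disc. It is injective: it is undone by repeatedly suppressing unflagged non-root vertices of degree two and merging parallel edges. It never produces a disc with no flags and no inner vertices, because a dissection of a polygon has at least two vertices of degree two. Such a disc is a root edge together with a chain of at least two links, so these discs have weight $\bar uu^2/(1+u)$. Therefore
\begin{equation}\label{eq:b}
 x_0b\le\frac{Z(\bar u(1+\xi);x_0,D_0)}{1+\xi}-\frac{\bar uu^2}{1+u}.
\end{equation}
The right-hand side increases with $\xi$.

We now use induction on the depth of the branches. Suppose that $b\le0.0193$ and $c\le0.0084$ up to some depth. Then $\xi'<0.0201$ and $\xi<0.0285<\xi_0$, where $\xi_0=r_0/\bar u-1\approx0.02993$. At the next depth, (\ref{eq:c}) gives $c<0.00837$. By (\ref{eq:crit}), the bound (\ref{eq:b}) at $\xi_0$ gives
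$$
 x_0b<0.0021829-0.0014463,\qquad\hbox{hence}\quad b<0.01929 .
$$
So the bounds hold at all depths, and $\sum\iota_\ell<0.0201x_0<7.7\cdot10^{-4}$.
\end{proof}

Let $I_{\ell,m}$ be the contribution to $I_\ell$ of islands with $m$ edges. We show in the Appendix that, uniformly in $\ell$ and $m$,
\begin{equation}\label{eq:tail}
 I_{\ell,m}\le C\lambda^\ell m^{-5/2}.
\end{equation}

\paragraph{Holes.}
We first show that the tilted model remains subcritical when it is perturbed by special faces. For $\eta>0$ define
$$
 j_\ell=(\iota_\ell+\eta)(\lambda/r_1)^\ell\quad(3\le\ell\le17),\qquad
 j_\ell=\eta+\sum_{i\ge18}\iota_i\quad(\ell\ge18).
$$
We write $\|F\|$ for the number of edges of a map $F$. Products over $\ell$ run over the degrees of its special faces.

\begin{lemma}\label{le:reduced}
For $\eta$ small enough,
$$
 \sum_{F\ \rm reduced}(1+\eta)^{\|F\|}\,x_1^{v}D_1^{e}\prod_\ell j_\ell r_1^\ell<\infty,
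$$
where $v$ and $e$ count the inner vertices and inner edges of $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:formulas}(a) we may sum over inflations instead, with the values of $a$, $f$ and $W$ at the tilted point. Contract each special face to a vertex. A vertex of degree $d$ arises from a special face of degree $\ell$ in $\binom{\ell+d-1}{d-1}$ ways, by distributing the $\ell$ boundary edges among its corners. Allowing every vertex to be ordinary or special, we are in the setting of Theorem~\ref{th:bdg} with
$$
 \Gamma(t)=\frac a{1-t}+\Gamma_1(t),\qquad \Gamma_1(t)=f\sum_{\ell}\frac{j_\ell W^\ell}{(1-t)^{\ell+1}}.
$$
Take $S=0.1316$ and $U=0.12758$. The extreme values of $1-t$ are
$$
 A=1-S-2\sqrt U\approx0.154033,\qquad B=1-S+2\sqrt U\approx1.582767 .
$$
Note that $W<0.96A$. We have $\langle(1-t-s)^{-1}\rangle=((A-s)(B-s))^{-1/2}$ for $|s|<A$. The ordinary vertices contribute
\begin{equation}\label{eq:room}
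\begin{aligned}
 \Big\langle\frac a{1-t}\Big\rangle&=\frac a{\sqrt{AB}}\approx0.131268<S-3.3\cdot10^{-4},\\
 f+\sqrt U\Big\langle\frac{a\cos\phi}{1-t}\Big\rangle&=f+\frac a2\Big(\frac{1-S}{\sqrt{AB}}-1\Big)\approx0.1274698<U-1.1\cdot10^{-4}.
\end{aligned}
\end{equation}

For the special vertices, let $b_i=4^{-i}\binom{2i}i$. Since $b_{\ell-i}\le2^ib_\ell$ and $b_\ell\le(\pi\ell)^{-1/2}$,
$$
 k_\ell:=\Big\langle\frac{W^\ell}{(1-t)^{\ell+1}}\Big\rangle
 =\frac{(W/A)^\ell}{\sqrt{AB}}\sum_{i=0}^\ell b_{\ell-i}b_i\Big(\frac AB\Big)^i
 \le\frac{(W/A)^\ell\,b_\ell}{\sqrt{A(B-2A)}}\le\frac{1.28\cdot0.96^\ell}{\sqrt\ell}.
$$
Now $0.96\lambda/r_1<1.1564$, and the sequence $1.1564^\ell/\sqrt\ell$ is log-convex. Hence
$$
 \max_{3\le\ell\le17}k_\ell\Big(\frac\lambda{r_1}\Big)^\ell\le\frac{1.28\cdot1.1564^{17}}{\sqrt{17}}<3.7,\qquad
 \sum_{\ell\ge18}k_\ell\le\frac{1.28\cdot0.96^{18}}{0.04\sqrt{18}}<3.7 .
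$$
By Lemma~\ref{le:islands}, for $\eta$ small,
$$
 \langle\Gamma_1(t)\rangle\le3.7f\sum\iota_\ell+O(\eta)<2.94\cdot10^{-4},\qquad
 \sqrt U\langle\Gamma_1(t)\cos\phi\rangle<1.06\cdot10^{-4}.
$$
With (\ref{eq:room}), this shows that both inequalities of Theorem~\ref{th:bdg} hold strictly.

They still hold if $a$, $f$ and $W$ are multiplied by a number slightly larger than 1. By Euler's formula, this multiplies the weight of an inflation $F'$ by that number raised to $\|F'\|+2$. This exponential factor absorbs $(1+\eta)^{\|F\|}$ for small $\eta$, as well as the choice of a root before contraction.
\end{proof}

The next result is the central estimate of the paper.

\begin{theorem}\label{th:frames}
Let $w(F)$ denote the weight of a frame $F$. For $\eta$ small enough,
$$
 \sum_F(1+\eta)^{\|F\|}\,w(F)\prod_\ell(I_\ell+\eta\lambda^\ell)<\infty,
$$
where the sum is over all frames, rooted at a corner of a non-special face. Moreover, the polyhedra with $m$ edges in which $\K$ is empty have total weight exponentially small in $m$.
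\end{theorem}

\begin{proof}
Let $\theta=4.06$ and $y_1=D_1-z_0\approx0.258468$. Then $x_0\theta^2<x_1$ and $y_0/\theta<y_1$. By Lemma~\ref{le:frame}(i), a frame with $v$ inner vertices, $e'$ solid inner edges and $e''$ virtual ones satisfies
\begin{equation}\label{eq:theta}
 w(F)\le\theta^{2v-e'}x_0^vy_0^{e'}z_0^{e''}\le x_1^vy_1^{e'}z_0^{e''}.
\end{equation}
From now on we use these tilted weights, and give weight $r_1$ to each boundary edge. Summing over the two marks gives an inner edge weight $D_1$.

A special face of degree $\ell\le17$ is left as it is, since $I_\ell+\eta\lambda^\ell=j_\ell r_1^\ell$. Inside each special face of degree $\ell\ge18$ we add structures forbidden by Lemma~\ref{le:frame}(ii). Put
$$
 \zeta=y_1Z(r_1;x_1,D_1)/r_1^2\approx0.15131 .
$$
Partition the edges of the face into paths of length one and two, and treat the paths as follows. All the discs that we add have their inner edges marked.
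\begin{itemize}
\item A path of length one is either kept, or turned into a solid inner edge by gluing a disc on it. The total weight of these options is $\lambda_1=r_1(1+\zeta)\approx0.29629$.
\item In a path of length two, both edges become solid inner edges and the middle vertex $v$ becomes an inner vertex. The angle at $v$ is filled with a fan of $i\ge2$ discs, consecutive discs sharing a new solid edge at $v$. The total weight is
$\lambda_2=x_1y_1\sum_{i\ge2}\zeta^i\approx0.00439$.
\end{itemize}
The sum over all partitions is $\beta_+^\ell+\beta_-^\ell$, where $\beta_+\approx0.3104$ and $\beta_-\approx-0.014$ are the roots of $\beta^2=\lambda_1\beta+\lambda_2$. This is at least $\lambda^\ell$. The new special face has degree $\ell'\ge\ell\ge18$, so that $j_{\ell'}\ge\iota_\ell+\eta$. Consequently the term of $F$ in the statement is at most the total contribution to Lemma~\ref{le:reduced} of the marked maps $F'$ obtained from it. It remains to see that each $F'$ is reduced and arises only once.

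Every added edge has a new end, so $F'$ is simple, and its faces are bounded by cycles. After deleting two vertices, an inner vertex of $F$ or of an added disc is still joined to the boundary of $F$ or of that disc. The vertex reached is either on the boundary of $F'$, or is the centre of a fan and has at least three neighbours on that boundary. Hence $F'$ is reduced.

Consider now the subgraph of $F'$ formed by the boundary, the solid edges between boundary vertices, and the solid edges from an inner vertex to the boundary whenever that vertex has at least three of them. It contains the boundary of $F$. By Lemma~\ref{le:frame}(ii) it contains no inner edge of $F$. So its face containing the root corner is the interior of $F$. This determines $F$ and everything that was added, and the first claim follows.

If $\K$ is empty, the whole polyhedron has at most two solid edges per vertex, so (\ref{eq:theta}) applies to it. Declare its root face special. Since $x_1D_1<r_1$ and $j_\ell\ge\eta$, Lemma~\ref{le:reduced} gives the second claim.
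\end{proof}

\section{Planar graphs}\label{sec:graphs}

\subsection{Random polyhedra}

Let $T_m$ be a random polyhedron with $m$ edges, chosen with probability proportional to its weight. A component of $\K$ is \emph{dominant} if each of its faces contains fewer than $m/10$ edges of $T_m$. There is at most one. Indeed, given two components, the face of the first containing the second and the face of the second containing the first cover the sphere.

\begin{theorem}\label{th:poly}
With probability $1-O(m^{-1/2})$, $T_m$ has a dominant component. For $s\ge1$, the expected number of faces of this component that contain at least $s$ edges is at most $Cms^{-3/2}$.
\end{theorem}

\begin{proof}
For a hole $X$, let $s(X)$ be the number of edges of $T_m$ outside the largest island of $X$. We claim that
\begin{equation}\label{eq:holes}
 \ex\#\{X:s(X)\ge s\}\le Cms^{-3/2}.
\end{equation}
We may assume $s\le m$. Moving the root to a corner in $X$ costs a factor at most $2m$. By Theorem~\ref{th:known}(a), it is then enough to show that the polyhedra with $m$ edges, rooted in a hole with $s(X)\ge s$, have weight $O(m^{-5/2}s^{-3/2})$.

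Fix the frame $F$ and let $h=\|F\|$, so that there are at most $h$ islands. By Theorem~\ref{th:frames}, the frames with $h\ge m/2$ contribute an exponentially small amount. Otherwise the largest island has at least $m/(2h)$ edges, and its number of edges is determined by the other islands. By (\ref{eq:tail}), its choices have weight at most $C\lambda^\ell(h/m)^{5/2}$, where $\ell$ is its perimeter. Furthermore, either $h\ge s/2$, or a second island has at least $s/(2h)$ edges. In the latter case the choices for that island have weight at most $C\lambda^{\ell'}(h/s)^{3/2}$, where $\ell'$ is its perimeter. We sum freely over the other islands. In both cases $F$ contributes at most
$$
 Cm^{-5/2}s^{-3/2}\,h^6\,w(F)\prod_\ell(I_\ell+\eta\lambda^\ell),
$$
and Theorem~\ref{th:frames} gives (\ref{eq:holes}).

Hence, with probability $1-O(m^{-1/2})$, the core $\K$ is not empty and every hole has $s(X)<m/10$. The incidence graph between holes and components of $\K$ is a tree. Orient an edge of this tree towards the component if that component lies in the largest island of the hole, and towards the hole otherwise. No hole is a sink, so some component is. Each face of this component contains one incident hole $X$, and it contains exactly $s(X)$ edges. Thus the component is dominant, and the second assertion follows from (\ref{eq:holes}).
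\end{proof}

\subsection{The giant component}

\begin{theorem}\label{th:main}
There is a constant $\kappa>0$ with the following property. Let $G_n$ be a random planar graph, or a random connected planar graph, on $n$ vertices. Let $H_n$ be the largest component of its 3-core. Then:
\begin{enumerate}[(a)]
\item $|H_n|/n\to\kappa$ in probability;
\item the largest component of $G_n-H_n$ has $O_p(n^{2/3})$ vertices;
\item if $L_n$ is the number of vertices in the second largest component of the 3-core, then both $L_n/n^{2/3}$ and $n^{2/3}/L_n$ are bounded in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
The largest connected component of a random planar graph is uniform given its vertex set. By Theorem~\ref{th:known}(b) we may therefore assume that $G_n$ is connected.

\smallskip\noindent\textit{From polyhedra to graphs.}
Fix $\epsilon>0$. By Theorem~\ref{th:known}(b) there is an interval $J$ around $\alpha n$, of length $O(n^{2/3})$, such that with probability at least $1-\epsilon$ the graph $G_n$ has a 3-connected component $T$ with $m\in J$ edges. In this step constants may depend on $\epsilon$. Mark an edge of $T$ solid if it is an edge of $G_n$, and virtual otherwise.

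The graph is recovered from $T$ by replacing each edge with a network, and then attaching a rooted connected planar graph at every vertex. So each vertex and edge of $T$ carries a \emph{decoration}, and the vertex sets of the decorations, without the poles, partition the vertices of $G_n$. With weight $\rho$ per vertex, the decorations of a vertex, a solid edge and a virtual edge have total weights $x_0$, $y_0$ and $z_0$. Normalize these weights to probability distributions. By (\ref{eq:gn}), a vertex decoration has $k$ vertices with probability asymptotic to a positive constant times $k^{-5/2}$. For an edge decoration this probability is $O(k^{-5/2})$, since joining the poles gives an edge-rooted connected planar graph.

Decorate $T_m$ independently, and let $\Sigma$ be the total number of vertices. A marked 3-connected planar graph $T$ has $4m/|{\rm Aut}\,T|$ rooted embeddings, by Whitney's theorem. By Theorem~\ref{th:known}(a), the sum of $w(T)/|{\rm Aut}\,T|$ over those with $m\in J$ edges thus has the same order as $w_n$. It follows that, for every non-negative function $\Phi$ of a decorated marked graph,
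\begin{equation}\label{eq:transfer}
 \ex\sum_{T}\Phi(T)\le C\sum_{m\in J}\ex\big[\Phi(T_m)\,\mathbf 1_{\Sigma=n}\big].
\end{equation}
The sum on the left is over the 3-connected components of $G_n$ whose number of edges lies in $J$.

Condition on $T_m$ and on all decorations except those of some $\lceil m/5\rceil$ vertices. Gnedenko's local limit theorem \cite{gk} then bounds the probability of $\Sigma=n$ by $Cn^{-2/3}$, which cancels the length of $J$. In particular, by Theorem~\ref{th:poly}, the event $\mathcal E$ that $T$ exists and has a dominant component $H$ has probability at least $1-\epsilon-o(1)$.

On $\mathcal E$ we divide the vertices of $G_n$ into \emph{parts}. Each decoration of a vertex or edge of $H$ is a part. For each face of $H$, the decorations of all vertices and edges of $T$ in that face together form a part. A face containing $i<m/10$ edges contains at most $i$ vertices, while $T$ has more than $m/3$ vertices. So each part avoids the decorations of at least $m/5$ vertices, and the conditioning above applies to each part separately.

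Truncation at $s$ and Chebyshev's inequality show that, when $s\ge Ci$, a set of $i$ independent decorations has at least $s$ vertices with probability at most $Cis^{-3/2}$. There are at most $2m$ decorations in all. By Theorem~\ref{th:poly}, the expected number of parts made of more than $s/C$ decorations is $O(ms^{-3/2})$. Thus (\ref{eq:transfer}) gives
\begin{equation}\label{eq:parts}
 \ex\big[\#\{\hbox{parts with at least $s$ vertices}\}\,\mathbf 1_{\mathcal E}\big]\le Cns^{-3/2}.
\end{equation}

\smallskip\noindent\textit{Proof of (b).}
The graph $H$ is a connected subgraph of $G_n$ with minimum degree at least three. So it lies in a component $H^*$ of the 3-core. Every component of $G_n-H^*$ is contained in a part, and by (\ref{eq:parts}) the largest part has $O_p(n^{2/3})$ vertices.

Again by (\ref{eq:parts}), the expected number of vertices in parts with more than $K$ vertices is at most $CnK^{-1/2}$ on $\mathcal E$. For $K$ large this number exceeds $n/2$ with probability less than $\epsilon$. There are at most $6|H|$ parts, by Euler's formula. Hence
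\begin{equation}\label{eq:linear}
 |H^*|\ge|H|\ge n/(12K)\quad\hbox{with probability at least }1-2\epsilon-o(1).
\end{equation}
All other components of the 3-core lie in $G_n-H^*$. So $H^*=H_n$ with probability at least $1-2\epsilon-o(1)$, and (b) follows as $\epsilon$ is arbitrary.

\smallskip\noindent\textit{Proof of (a).}
Perform $K$ rounds, in each of which all vertices of degree at most two are deleted. Call a vertex \emph{$K$-stable} if it survives and then lies in a component with more than $K$ vertices. This depends only on a ball of bounded radius. By Theorem~\ref{th:known}(c), the proportion of $K$-stable vertices tends in probability to a constant $\kappa_K$. These constants decrease to a limit $\kappa$.

If $|H_n|>K$, all vertices of $H_n$ are $K$-stable. Let $P$ be a component of $G_n-H_n$ with at most $K$ vertices. Its outside neighbours are never deleted, so the deletions in $P$ end within $K$ rounds. The survivors belong to the 3-core, and therefore have no neighbour in $H_n$. So no vertex of $P$ is $K$-stable. On the event $H^*=H_n$, the number of $K$-stable vertices thus differs from $|H_n|$ by at most the number of vertices in parts with more than $K$ vertices. Letting $n\to\infty$, then $K\to\infty$, and then $\epsilon\to0$, we get $|H_n|/n\to\kappa$ in probability. By (\ref{eq:linear}), $\kappa>0$.

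\smallskip\noindent\textit{Proof of (c).}
The upper bound is contained in (b). For the lower bound let $s=\delta n^{2/3}$. Let $N$ count the cut vertices of degree two that cut off a graph $P$ with $k\in[s,2s]$ vertices whose own 3-core has a component with at least $\kappa k/2$ vertices. Such a component is also a component of the 3-core of $G_n$. By (a) and (\ref{eq:gn}),
$$
 \ex N\sim\sum_{s\le k\le2s}\rho\,kw_k\,\frac{(n-k-1)w_{n-k-1}}{w_n},
$$
which has order $\delta^{-3/2}$. Two such graphs $P$ are disjoint or nested. Disjoint ordered pairs contribute at most $(1+o(1))(\ex N)^2$ to $\ex N^2$. In a nested pair, the portion between the two cut vertices is empty or is a connected planar graph with two marked vertices. Since $\sum k^2w_k<\infty$, nested pairs contribute $O(\ex N)$. Chebyshev's inequality gives $\pr(N=0)\le C\delta^{3/2}+o(1)$. If $N>0$ and $|H_n|>2s$, then $L_n\ge\kappa s/2$.
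\end{proof}

\section{Concluding remarks}

The second conjecture of \cite{nr}, that all components of the 4-core are sublinear, is still open. Our argument works because holes are sparser than the graph around them. A component of the 4-core is only forced to have two edges per vertex, which is below the typical density, so the same tilt gives nothing there.

We have not computed $\kappa$, and we know of no closed form for it. It would also be interesting to find the edge density at which a giant component appears in the 3-core of a random planar graph with a prescribed number of edges. The inequalities of Section~\ref{sec:ineq} hold with little room, so a finer description of the holes seems necessary for this.

\section*{Appendix}

Here we prove the estimate (\ref{eq:tail}), which was used in Theorem~\ref{th:poly}.

\begin{lemma*}
We have $\sum_\ell I_{\ell,m}\lambda^{-\ell}=O(m^{-5/2})$.
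\end{lemma*}

\begin{proof}
\textit{Discs.} At the critical point of Lemma~\ref{le:formulas}, $r$ has positive derivative in $\chi$ on $(0,\sqrt{pQ})$, and it increases to $r_c\approx0.10154$. Fix $r<r_c$ and let $\Psi(D)=Z(r;x_0,D)$. As functions of $D$, the parameters $p$ and $\sigma$ solve the system
$$
 p=\frac{x_0D(1+\sigma)}{1-p\sigma},\qquad \sigma=\frac{D(1+p)}{1-p\sigma}.
$$
It is positive and irreducible, and its Jacobian determinant is a positive multiple of $1-4p\sigma$. So $p$ and $\sigma$ are analytic in $\sqrt{D_0-D}$ near $D_0$ \cite[Section 2.2.5]{drmota}. By (\ref{eq:Z}), $\Psi$ is algebraic and has an expansion in powers of $\sqrt{D_0-D}$, whose coefficients are real-analytic in $r\in(0,r_c)$.

Joining a new vertex to the boundary of a disc gives a 3-connected map. By Theorem~\ref{th:known}(a), $\Psi'(D_0)$ is therefore finite when $r\le x_0D_0^2$. The coefficient of $\sqrt{D_0-D}$ vanishes for these $r$, and hence for all $r<r_c$. As $\Psi$ has non-negative coefficients, it follows that $|\Psi''(D)|\le C(D_0-|D|)^{-1/2}$ for $|D|<D_0$. So the algebraic function $\Psi''$ has Puiseux exponent at least $-1/2$ at each of its singularities on $|D|=D_0$. Singularity analysis \cite[Theorem VI.5]{fs} shows that the discs with $m$ inner edges contribute $O(m^{-5/2})$ to $Z(r;x_0,D_0)$.

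\smallskip\noindent\textit{Blocks.} We use the notation of Lemma~\ref{le:islands}, with weight $\xi_0$ per flag. The replacement by chains turns a flagged disc with $m$ edges into one with some perimeter $\ell$ and between $m-\ell$ and $m+\ell$ inner edges. Recall that $\bar u(1+\xi_0)=r_0$, and take $r\in(r_0,r_c)$. The flagged discs with $m$ edges that can start a branch then have weight at most
$$
 C\sum_\ell(2\ell+1)(r_0/r)^\ell\max(1,m-\ell)^{-5/2}=O(m^{-5/2}).
$$
Hence, if the flags are not weighted, those with exactly $i$ flags have weight at most $C\xi_0^{-i}m^{-5/2}$.

\smallskip\noindent\textit{Islands.} The induction in Lemma~\ref{le:islands} has strict inequalities, including $\xi<\xi_0$. It therefore survives two changes, for $\eta$ small. First, we allow for each $i\ge0$ a dummy disc with $i$ flags and weight $\eta\xi_0^{-i}$. Second, we multiply the weight of every block by $1+\eta$.

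In particular, islands with at least $m$ blocks have exponentially small weight. An island with $m$ edges and $k<m$ blocks has a disc with at least $m/k$ edges. Replace it by a dummy disc with the same number $i$ of flags. The resulting structure determines the number of edges of the missing disc, so its choices have weight at most $C\xi_0^{-i}(k/m)^{5/2}$. The sum of $k^{5/2}$ over the weighted structures with one dummy disc is finite, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arques} D. Arqu\`es, Une relation fonctionnelle nouvelle sur les cartes planaires point\'ees, \emph{J. Combin. Theory Ser. B} 39 (1985), 27--42.

\bibitem{bgw} E. A. Bender, Z. Gao, N. C. Wormald, The number of labeled 2-connected planar graphs, \emph{Electron. J. Combin.} 9 (2002), R43.

\bibitem{br} E. A. Bender, L. B. Richmond, The asymptotic enumeration of rooted convex polyhedra, \emph{J. Combin. Theory Ser. B} 36 (1984), 276--283.

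\bibitem{bcm} O. Bernardi, N. Curien, G. Miermont, A Boltzmann approach to percolation on random triangulations, \emph{Canad. J. Math.} 71 (2019), 1--43.

\bibitem{bbg} G. Borot, J. Bouttier, E. Guitter, A recursive approach to the $O(n)$ model on random maps via nested loops, \emph{J. Phys. A} 45 (2012), 045002.

\bibitem{bdg} J. Bouttier, P. Di Francesco, E. Guitter, Planar maps as labeled mobiles, \emph{Electron. J. Combin.} 11 (2004), R69.

\bibitem{drmota} M. Drmota, \emph{Random Trees}, Springer, 2009.

\bibitem{fs} P. Flajolet, R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{fp} N. Fountoulakis, K. Panagiotou, 3-connected cores in random planar graphs, \emph{Combin. Probab. Comput.} 20 (2011), 381--412.

\bibitem{gn} O. Gim\'enez, M. Noy, Asymptotic enumeration and limit laws of planar graphs, \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.

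\bibitem{gnr} O. Gim\'enez, M. Noy, J. Ru\'e, Graph classes with given 3-connected components: asymptotic enumeration and random graphs, \emph{Random Structures Algorithms} 42 (2013), 438--479.

\bibitem{gk} B. V. Gnedenko, A. N. Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}, Addison-Wesley, 1954.

\bibitem{luczak} T. {\L}uczak, Size and connectivity of the $k$-core of a random graph, \emph{Discrete Math.} 91 (1991), 61--68.

\bibitem{nr} M. Noy, L. Ramos, Random planar maps and graphs with minimum degree two and three, arXiv:1403.5211.

\bibitem{psw} B. Pittel, J. Spencer, N. Wormald, Sudden emergence of a giant $k$-core in a random graph, \emph{J. Combin. Theory Ser. B} 67 (1996), 111--151.

\bibitem{stufler} B. Stufler, Local convergence of random planar graphs, \emph{J. Eur. Math. Soc.} 25 (2023), 1--73.

\bibitem{tutte} W. T. Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.

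\bibitem{tutte68} W. T. Tutte, On the enumeration of planar maps, \emph{Bull. Amer. Math. Soc.} 74 (1968), 64--74.

\end{thebibliography}

\end{document}
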